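\documentclass[12pt]{article}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\1}{{\bf 1}}
\newcommand{\0}{{\bf 0}}
\newcommand{\x}{{\bf x}}
\newcommand{\y}{{\bf y}}
\newcommand{\z}{{\bf z}}
\newcommand{\uu}{{\bf u}}
\newcommand{\vv}{{\bf v}}
\newcommand{\w}{{\bf w}}
\newcommand{\p}{{\bf p}}
\newcommand{\s}{{\bf s}}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\mc}{{\rm mc}}

\title{The maximal index of signed graphs with given frustration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The index of a signed graph is its largest adjacency eigenvalue, and its frustration index is the least number of negative edges in its switching class. For all $n$ and $\ell$, we determine up to a lower order term the maximum index of signed graphs with $n$ vertices and frustration index $\ell$. The answer changes its form near $\ell=n^2/8$ and near $\ell=(2+\sqrt5)n^2/20$. In the first two ranges, our bound is within $2$ of the maximum, and we find all $\ell$ for which it is exact. We also prove that a signed graph with $m$ edges, index $\la$ and $\ell\le m/4$ satisfies the sharp inequality $\la(\la+1)\le 2m-4\ell$, together with its Tur\'an-type analogue. These double the frustration terms in the bounds of Stani\'c (2019) and of Kannan and Pragada (2023).

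\vspace{5mm}
\noindent {\bf AMS Mathematics Subject Classification\,(2020):} 05C50, 05C22, 05C35
\end{abstract}

\section{Introduction}

A {\em signed graph} $\Gamma$ is a simple graph in which every edge carries a sign $+1$ or $-1$. Its {\em order} and {\em size} are the numbers of its vertices and edges. The {\em adjacency matrix} $A(\Gamma)=(a_{ij})$ has the sign of the edge $ij$ in position $(i,j)$, and has $0$ there if $ij$ is not an edge. We write $\la_1(\Gamma)\ge\cdots\ge\la_n(\Gamma)$ for its eigenvalues and call $\la_1(\Gamma)$ the {\em index} of $\Gamma$. To {\em switch} $\Gamma$ with respect to a set of vertices is to reverse the signs of all edges leaving that set. This does not affect the eigenvalues. The {\em frustration index} $\ell(\Gamma)$ is the least number of negative edges that can be reached by switching, and $\Gamma$ is {\em balanced} if $\ell(\Gamma)=0$. Equivalently, $\ell(\Gamma)$ is the least number of edges whose deletion makes $\Gamma$ balanced. By a theorem of Petersdorf \cite{p}, the largest frustration index in order $n$ is $\lfloor (n-1)^2/4\rfloor$.

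For an unsigned graph with $m$ edges and index $\la$, Stanley \cite{sta} proved that $\la(\la+1)\le2m$, and Nikiforov \cite{n} proved that $\la^2\le2(1-1/r)m$ if no clique has more than $r$ vertices. The question of how much negative edges lower the index was taken up by Koledin and Stani\'c \cite{ks}, who prescribed the order, the size and the number of negative edges. Ghorbani and Majidi \cite{gm} corrected and proved their conjecture on complete signed graphs with at most $n^2/4$ negative edges. In each of the extremal graphs of \cite{gm}, however, a switching reduces the negative edges to a star with at most $(n-1)/2$ edges, and the index is at least $n-2$. To see the effect of many negative edges on the index, one has to count only those that cannot be switched away. This leads to the following problem.

\begin{problem}\label{prob}
Determine the maximum index of signed graphs with frustration index $\ell$ and given order $n$, or given size $m$.
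\end{problem}

We denote the maximum for order $n$ by $\Lambda(n,\ell)$. The case $\ell=1$ was solved by Brunetti and Stani\'c \cite{bs} for given order, and by Wang, Peng and Hou for given size (see \cite{zy}). The theorem of \cite{gm}, combined with Lemma~\ref{lem:complete} below, gives $\Lambda(n,\ell)$ for $\ell\le(n-1)/2$. For general $\ell$, Stani\'c \cite{st} and Kannan and Pragada \cite{kp} proved, respectively, that
\begin{equation}\label{eq:known}
\la(\la+1)\le2(m-\ell)\qquad\hbox{and}\qquad\la^2\le2\Big(1-\frac1r\Big)(m-\ell),
\end{equation}
where $r$ is the largest order of a balanced clique. See \cite{xl} for a refinement of the second bound.

In this paper we solve Problem~\ref{prob} for given order and all $\ell$, up to lower order terms. We write $(K_n,H)$ for the complete signed graph whose negative edges form the graph $H$, and $\vee$ for the join of graphs.

\begin{definition}\label{def}\rm
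For positive integers $a,b\le n/2$, let
$$\Sigma_{n,a}:=(K_n,\,K_{n-a}\cup aK_1),\qquad \Pi_{n,b}:=\big(K_n,\,(K_{n-2b}\vee bK_1)\cup bK_1\big).$$
Also let $C:=\big((n-1)^2+1\big)/2$, and for real $0\le t\le n/2-1$, let
$$f(t):=\sqrt{C-t^2}-t.$$
\end{definition}

Our main result reads as follows.

\begin{theorem}\label{thm:main}
Let $n\ge3$ and $\ell\ge0$ be integers with $h:=\lfloor(n-1)^2/4\rfloor-\ell\ge0$. Let $a\ge1$ be the real number with $a(a-1)/2=h$, and let $d:=n/2-a$.
\begin{itemize}
\item[\rm(i)] If $d<0$, then
$$\sqrt{4h+1}-2<\Lambda(n,\ell)\le\sqrt{4h+1}.$$
Equality holds if and only if $h=b(b-1)$ for a positive integer $b$. In that case $\Pi_{n,b}$ is extremal.
\item[\rm(ii)] If $0\le d\le(n-2)/\sqrt{20}$, then
$$f(d)-2<\Lambda(n,\ell)\le f(d).$$
Equality holds if and only if $a$ is an integer. In that case $\Sigma_{n,a}$ is extremal, and if $d>0$, it is the only extremal signed graph up to switching and isomorphism.
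\item[\rm(iii)] If $d>(n-2)/\sqrt{20}$ and $\xi$ is the non-negative root of $\xi^3=h(n+3\xi)$, then
$$\xi-O(n^{5/6})\le\Lambda(n,\ell)\le\xi+1.$$
Moreover, $\Lambda(n,\ell)=(1+o(1))\xi$ whenever $h/n^{3/2}\to\infty$.
\end{itemize}
\end{theorem}

The first transition occurs at $\ell\approx n^2/8$, where $\Lambda(n,\ell)\approx n/\sqrt2$. The second occurs at $\ell\approx(2+\sqrt5)n^2/20$, where $\Lambda(n,\ell)\approx n/\sqrt5$. Thus parts (i) and (ii) cover about $85\%$ of the possible values of $\ell$. By comparison, the bound on $\Lambda(n,\ell)$ that follows from \eqref{eq:known} is off by a constant multiple of $n$ whenever $\ell$ is of order $n^2$. For odd $n\ge5$ and $\ell=(n-1)/2$, the negative edges of the graph in part (i) form a star. So the first equality case with $\ell>0$ is the last case covered by \cite{gm}.

For given size, we show that the frustration terms in \eqref{eq:known} can be doubled in a wide range, and we find the best coefficient of $\ell$ in the first bound that is valid without any restriction.

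\begin{theorem}\label{thm:size}
Let $\Gamma$ be a signed graph with $m\ge1$ edges, frustration index $\ell$, index $\la$ and least eigenvalue $\la_n$.
\begin{itemize}
\item[\rm(i)] If $\ell\le m/4$, or if $\la_n\ge-\la-1$, then
$$\la(\la+1)\le2(m-2\ell).$$
\item[\rm(ii)] Let $r$ be the largest order of a balanced clique of $\Gamma$. If $\ell\le\frac{r-2}{4(r-1)}m$, or if $\la_n\ge-\la$, then
$$\la^2\le2\Big(1-\frac1r\Big)(m-2\ell).$$
\item[\rm(iii)] In all cases, $\la(\la+1)\le2m-(2+\sqrt2)\ell$.
\item[\rm(iv)] If $\ell\ge(6-2\sqrt2)m/7$, then
$$\la(\la+1)\le\sqrt{8(m-\ell)(m-2\ell)}-2(m-2\ell).$$
\end{itemize}
\end{theorem}

In particular, the bounds in (i) and (ii) hold whenever the index equals the spectral radius. For $\ell\le m/4$, the bound in (i) is attained if $m-2\ell$ has the form $\binom k2$, and it always gives the maximum index to within $1$. The bound in (ii) is attained as well, the constants $1/4$ and $2+\sqrt2$ cannot be increased, and (iv) is asymptotically sharp (see Remark~\ref{rem:sharp}).

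The inequality behind Theorem~\ref{thm:main}\,(iii) has a version with the maximum degree in place of the order.

\begin{theorem}\label{thm:degree}
A signed graph with $m\ge1$ edges, maximum degree $\Delta$, frustration index $\ell$ and index $\la$ satisfies
$$m-2\ell\ge\frac{2\la^3}{\Delta+3\la}.$$
\end{theorem}

Its proof also yields a bound on the size $\mc(G)$ of a maximum cut of an unsigned graph $G$. Estimates of this cubic type are used in \cite{rst,jmtz}. What is new here is that the constants are best possible.

\begin{corollary}\label{cor:cut}
If a graph $G$ has $m\ge1$ edges, maximum degree $\Delta$ and least eigenvalue $-\la$, then
$$\mc(G)\ge\frac m2+\min\left\{\frac{\la^3}{\Delta},\,\frac{2\la^3}{\Delta+3\la}\right\}.$$
\end{corollary}

Some parts of Problem~\ref{prob} remain open. We do not find the exact value of $\Lambda(n,\ell)$ outside the equality cases of Theorem~\ref{thm:main}, nor its asymptotic value when $h=O(n^{3/2})$. For given size, we do not find the asymptotic maximum when $1/4<\ell/m<(6-2\sqrt2)/7\approx0.453$.

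The bounds \eqref{eq:known} are proved by switching according to the signs of an eigenvector. We instead truncate the eigenvector at a suitable level. The bounded part gives a good switching, and the part that is cut off measures how good it is. We mention that Nikiforov \cite{n2} bounded the spectral radius of a matrix in terms of its cut norm. That norm controls a quadratic form from both sides, whereas the frustration index controls it only from above. This difference accounts for the second and third ranges in Theorem~\ref{thm:main}.

Section~\ref{sec:lower} contains the constructions for Theorem~\ref{thm:main}, and Section~\ref{sec:upper} completes its proof. Theorems~\ref{thm:size} and \ref{thm:degree} and Corollary~\ref{cor:cut} are proved in Section~\ref{sec:size}.

\section{The frustration and the index of the candidates}\label{sec:lower}

In this section, we reduce the problem for given order to complete signed graphs, and then examine the graphs that give the lower bounds in Theorem~\ref{thm:main}.

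Vectors are row vectors. We write $\1$ for the all ones vector, $\1_U$ for the characteristic vector of a set $U$, and $I$ and $J$ for the identity and all ones matrices. A clique is called {\em positive} or {\em negative} if all its edges have that sign. Note that every signed graph can be switched so that its index has a non-negative eigenvector.

Let $\Gamma$ have order $n$, size $m$ and adjacency matrix $A$. If $\s\in\{\pm1\}^n$, and switching with respect to $\{i:s_i=-1\}$ leaves $k$ negative edges, then $\s A\s^\top=2m-4k$. Since $\s A\s^\top$ is affine in each coordinate, it follows that
\begin{equation}\label{eq:beta}
\beta(\Gamma):=2m-4\ell(\Gamma)=\max_{\s\in\{\pm1\}^n}\s A\s^\top=\max_{\s\in[-1,1]^n}\s A\s^\top.
\end{equation}
We put $h(\Gamma):=\lfloor(n-1)^2/4\rfloor-\ell(\Gamma)$. If $\Gamma$ is complete, then
\begin{equation}\label{eq:h}
4h(\Gamma)=\beta(\Gamma)-2\lfloor n/2\rfloor.
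\end{equation}

\begin{lemma}\label{lem:complete}
If $\ell(\Gamma)\ge\ell\ge0$, then there is a complete signed graph $\Gamma'$ on the same vertices with $\ell(\Gamma')=\ell$ and $A(\Gamma')\ge A(\Gamma)$ entrywise. Consequently, $\Lambda(n,\ell)$ is attained by a complete signed graph and is non-increasing in $\ell$.
\end{lemma}
\begin{proof}
Insert all missing edges with positive sign. This does not decrease the frustration index. Then make the negative edges positive, one at a time. Each step changes the frustration index by at most one, and its final value is $0$, so at some point it equals $\ell$.

For the last assertion, first switch $\Gamma$ so that its index has a non-negative unit eigenvector $\x$. Then $\la_1(\Gamma')\ge\x A(\Gamma')\x^\top\ge\x A(\Gamma)\x^\top=\la_1(\Gamma)$.
\end{proof}

For complete signed graphs, fractional vectors give more than \eqref{eq:beta} suggests. The argument below is an instance of the pipage rounding of Ageev and Sviridenko \cite{as}.

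\begin{lemma}\label{lem:round}
If $\Gamma$ is complete and $A=A(\Gamma)$, then $\s(A-I)\s^\top\le4h(\Gamma)$ for all $\s\in[-1,1]^n$.
\end{lemma}
\begin{proof}
Among the maximizers of $\s(A-I)\s^\top$ on $[-1,1]^n$, take one with the fewest components in $(-1,1)$. Suppose that $s_i$ and $s_j$ are two such components. Let $\z$ have $z_i=1$, $z_j=a_{ij}$ and zeros elsewhere. Then $\z(A-I)\z^\top=0$, so the quadratic form is affine on the line through $\s$ with direction $\z$. By maximality it is constant there. Moving along this line until $s_i$ or $s_j$ reaches $\pm1$ gives a contradiction.

So we may assume that $s_2,\ldots,s_n\in\{\pm1\}$. Let $g=\sum_{j>1}a_{1j}s_j$ and $q=\sum_{i,j>1}a_{ij}s_is_j$. By \eqref{eq:beta}, $2|g|+q\le\beta(\Gamma)$. Hence
$$\s(A-I)\s^\top=2gs_1-s_1^2+q-(n-1)\le\beta(\Gamma)-(n-1).$$
If $n$ is even, then $g$ is odd. So $|g|\ge1$ and $2gs_1-s_1^2\le2|g|-1$, and the bound improves to $\beta(\Gamma)-n$. The result follows from \eqref{eq:h}.
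\end{proof}

\begin{lemma}\label{lem:cand}
Let $a,b\le n/2$ be positive integers.
\begin{itemize}
\item[\rm(i)] We have $h(\Pi_{n,b})=b(b-1)$, and $2b-1$ is an eigenvalue of $\Pi_{n,b}$.
\item[\rm(ii)] We have $h(\Sigma_{n,a})=\binom a2$ and $\la_1(\Sigma_{n,a})=f(n/2-a)$. If $a>1$, then no eigenvector for the index has a zero component.
\end{itemize}
\end{lemma}
\begin{proof}
(i) For $\s\in\{\pm1\}^n$, let $X$, $Y$ and $Z$ be the sums of its components over the three parts in Definition~\ref{def}: the $b$ isolated vertices, the other $b$ independent vertices, and the negative clique. Then
\begin{align*}
\s A\s^\top&=(X+Y)^2-2b+2Z(X-Y)-Z^2+(n-2b)\\
&\le(X+Y)^2+(X-Y)^2+n-4b\le4b(b-1)+n.
\end{align*}
By \eqref{eq:h} and integrality, $h(\Pi_{n,b})\le b(b-1)$. If $U$ is the union of the first two parts, then $\1_UA=(2b-1)\1_U$. Lemma~\ref{lem:round} with $\s=\1_U$ gives $h(\Pi_{n,b})\ge b(b-1)$.

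(ii) Let $Z$ and $X$ be the sums of the components of $\s\in\{\pm1\}^n$ inside and outside the negative clique. Then
$$\s A\s^\top=X^2-a+2XZ-Z^2+(n-a)\le2a(a-1)+n,$$
and so $h(\Sigma_{n,a})\le\binom a2$. For the reverse inequality, apply Lemma~\ref{lem:round} to the vector that equals $a/(n-a)$ on the negative clique and $1$ elsewhere.

The two parts form an equitable partition with quotient matrix
$$Q=\begin{pmatrix}a-1&n-a\\a&a+1-n\end{pmatrix}.$$
With $d=n/2-a$, the traces of $Q$ and $Q^2$ are $-2d$ and $2C$. So $Q$ has the eigenvalues $-d\pm\sqrt{C-d^2}$. The remaining eigenvalues of $\Sigma_{n,a}$ belong to vectors with sum zero on both parts, and they equal $\pm1$. For $0\le t\le n/2-1$ we have $C-t^2\ge n^2/4$, and thus
\begin{equation}\label{eq:f}
-2<f'(t)\le-1,\qquad f(n/2-1)=1.
\end{equation}
Hence the index is $f(d)$. If $a>1$, then $f(d)>1$, so its eigenvectors come from $Q$. They have no zero components since the off-diagonal entries of $Q$ are non-zero.
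\end{proof}

In the third range, the negative clique of $\Sigma_{n,a}$ is replaced by a clique with biased random signs.

\begin{lemma}\label{lem:random}
There is an absolute constant $c_0$ with the following property. For $n\ge3$ and $0<y\le n/\sqrt5$, some complete signed graph $\Gamma$ of order $n$ satisfies
$$\la_1(\Gamma)\ge y-c_0\sqrt n,\qquad h(\Gamma)\le\frac{y^3}{n+3y}+c_0n^{3/2}.$$
\end{lemma}
\begin{proof}
Let $\kappa=2y^2/(n+y)$, $k=\lfloor\kappa\rfloor$ and $\gamma=(\kappa+y)/(n-\kappa)$. From $5y^2\le n^2$ we get $0<\gamma\le1$. Let $M$ be the $n\times n$ matrix with $M_{ij}=-\gamma$ if $i,j>k$, and $M_{ij}=1$ otherwise. Choose the signs $a_{ij}$, $i<j$, independently with means $M_{ij}$. A symmetric random matrix whose entries above the diagonal are independent, centered and uniformly bounded, and whose diagonal is bounded, has expected spectral norm $O(\sqrt n)$ (see \cite[Section~2.3]{t}). So some choice of signs gives a signed graph $\Gamma$ with $\|A(\Gamma)-M\|=O(\sqrt n)$.

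Let $X$ and $Z$ be the sums of the first $k$ and the last $n-k$ components of $\s\in\{\pm1\}^n$. Then
$$\s M\s^\top=X^2+2XZ-\gamma Z^2\le\Big(1+\frac1\gamma\Big)\kappa^2=\frac{4y^3}{n+3y}.$$
By \eqref{eq:beta} and \eqref{eq:h}, this proves the bound on $h(\Gamma)$. The largest eigenvalue of $M$ is that of
$$\begin{pmatrix}k&\sqrt{k(n-k)}\\ \sqrt{k(n-k)}&-\gamma(n-k)\end{pmatrix}.$$
Replacing $k$ by $\kappa$ changes each entry by at most $\sqrt n$. The new matrix has trace $-y$ and determinant $-2y^2$, so its largest eigenvalue is $y$. This proves the bound on $\la_1(\Gamma)$.
\end{proof}

\section{The maximal index for given order}\label{sec:upper}

In this section we prove Theorem~\ref{thm:main}. We bound $h(\Gamma)$ from below in terms of the index and the least eigenvalue of $\Gamma$. To use such a bound, we first need to know how small the least eigenvalue can be. The following inequality is attained by every $\Sigma_{n,a}$.

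\begin{lemma}\label{lem:seidel}
Every complete signed graph of order $n\ge2$ satisfies $\la_1^2+\la_n^2\le(n-1)^2+1=2C$.
\end{lemma}
\begin{proof}
Let $\la=\la_1$ and $\mu=-\la_n$, and let $\x,\y$ be corresponding unit eigenvectors of the adjacency matrix $A$. Put $\uu=\sqrt\la\,\x+\sqrt\mu\,\y$ and $\vv=\sqrt\la\,\x-\sqrt\mu\,\y$. After a switching, $\uu$ is non-negative. Order the vertices so that $|v_i|/u_i$ is non-decreasing, where the ratio is read as $\infty$ if $u_i=0$. Then $|u_jv_i|\le|u_iv_j|$ for $i<j$.

Choose $\sigma_j\in\{\pm1\}$ with $\sigma_jv_j\ge0$. Let $A'$ be the symmetric matrix with zero diagonal and with $a'_{ij}=\sigma_j$ for $i<j$, and let $\la'$ and $-\mu'$ be its largest and least eigenvalues. Since $\sigma_j(u_iv_j+u_jv_i)\ge0$ for $i<j$,
\begin{align*}
\la^2+\mu^2&=\uu A\vv^\top\le\sum_{i<j}|u_iv_j+u_jv_i|=\uu A'\vv^\top\\
&=\la\,\x A'\x^\top-\mu\,\y A'\y^\top\le\la\la'+\mu\mu'.
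\end{align*}
By the Cauchy--Schwarz inequality, $\la^2+\mu^2\le\la'^2+\mu'^2$. The squares of the eigenvalues of $A'$ add up to $n(n-1)=2C+(n-2)$. So it is enough to show that $A'$ has no eigenvalue in $(-1,1)$. As $A'$ is the Seidel matrix of a threshold graph, this follows from a result of Xiong and Hou \cite{xh}. We include a short proof.

We claim that every matrix $M=A'+{\rm diag}(d_1,\ldots,d_n)$ with all $|d_i|<1$ is non-singular. This is clear for $n=2$. Let $n\ge3$ and $\z M=\0$. Put $\alpha_i=1-\sigma_2d_i\in(0,2)$ for $i=1,2$, and $\alpha=\alpha_1\alpha_2/(\alpha_1+\alpha_2)\in(0,1)$. Subtracting the first two equations gives $\alpha_1z_1=\alpha_2z_2=\alpha(z_1+z_2)$. Hence
$$\sigma_2z_1+d_2z_2=\sigma_2(1-\alpha)(z_1+z_2).$$
So $(z_1+z_2,z_3,\ldots,z_n)$ lies in the kernel of the matrix obtained from $M$ by deleting the first row and column and replacing $d_2$ by $\sigma_2(1-\alpha)$. By induction this vector is zero, and then $\z=\0$.
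\end{proof}

The next lemma describes the truncation of an eigenvector. It will be used again in Section~\ref{sec:size}.

\begin{lemma}\label{lem:trunc}
Let $B$ be a real symmetric matrix with least eigenvalue $\theta_n$, and let $\x$ be a non-negative unit vector with $\x B=\theta\x$, where $\theta>0$. For every $\nu>0$ there is a unique $c>0$ such that the vectors $\s$ and $\p$ given by
$$s_i=\min(cx_i,1),\qquad p_i=cx_i-s_i$$
satisfy $\theta\,\s\x^\top=\nu\,\p\x^\top$. Put $P=\sum_ip_i$, $\w=\nu\p-\s B$ and $\e=\w\p^\top$. Then $P>0$, and the following hold.
\begin{itemize}
\item[\rm(i)] $\s B\s^\top=\nu P+\e$ and $\p B\p^\top=\theta P+(\theta-\nu)\|\p\|^2+\e$.
\item[\rm(ii)] If $\e=0$, then $\p(B-\theta I)(B+\nu I)\p^\top=\|\w\|^2$.
\item[\rm(iii)] If $\nu\ge-\theta_n$, then $\e\ge0$. If $\nu>-\theta_n$ and $\e=0$, then $\s=\1_U$ for some set $U$, and $\x$ and $\p$ are multiples of $\1_U$.
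\item[\rm(iv)] If $\e<0$ for $\nu=\nu_0$, then $\e=0$ for some $\nu$ with $\nu_0<\nu\le-\theta_n$.
\end{itemize}
\end{lemma}
\begin{proof}
Since $\s\x^\top+\p\x^\top=c$, the condition on $c$ can be written as
$$\sum_ix_i\min(x_i,1/c)=\frac{\nu}{\theta+\nu}.$$
As $1/c$ goes from $0$ to $\max_ix_i$, the left side increases strictly and continuously from $0$ to $1$, and afterwards it remains $1$. So $c$ exists, is unique and depends continuously on $\nu$, and $\p\ne\0$.

By the choice of $c$, we have $\w\x^\top=0$. As $\s+\p=c\x$, this gives $\w\s^\top=-\e$. Also $\s\p^\top=P$, because $s_i=1$ whenever $p_i>0$. Now (i) follows from
\begin{equation}\label{eq:action}
\s B=\nu\p-\w,\qquad \p B=c\theta\x-\s B=\theta\s+(\theta-\nu)\p+\w.
\end{equation}
By \eqref{eq:action}, we have $\p(B+\nu I)=c\theta\x+\w$ and $\p(B-\theta I)=\theta\s-\nu\p+\w$. The latter vector is orthogonal to $\x$. So the inner product of the two is $\|\w\|^2-(\theta+\nu)\e$, which proves (ii).

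Let $\y$ be the projection of $\p$ onto $\x^\perp$. Then $\y(B+\nu I)=\w$, and so $\e=\y(B+\nu I)\y^\top$. This is non-negative if $\nu\ge-\theta_n$. If $\nu>-\theta_n$ and $\e=0$, then $\y=\0$. In this case $\p$ and $\s$ are multiples of $\x$, and $\s$ equals $1$ on the support of $\p$. This proves (iii). Part (iv) follows from (iii), since $\e$ is a continuous function of $\nu$.
\end{proof}

We shall combine this lemma with a simple observation. If $A$ is the adjacency matrix of a signed graph and $\p$ is a non-negative vector with sum $P$, then every component of $\p(A+I)$ lies in $[-P,P]$. Hence
\begin{equation}\label{eq:P}
\p(A+I)\p^\top\le P^2,\qquad\|\p(A+I)\|^2\le nP^2.
\end{equation}
The first inequality is an equality if and only if the support of $\p$ is a positive clique.

For $1<\la\le n-1$ and $\mu\ge\la$, we define
\begin{equation}\label{eq:Phi}
\Phi(\la,\mu):=(\la^2-1)\left(1+(n-1-\la)\frac{\mu-\la}{\mu^2-1}\right)^{-1}.
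\end{equation}
With $\delta=\mu-\la$ and $R=(\la+1)(\mu-1)$, this can also be written as
\begin{equation}\label{eq:Phi2}
\Phi(\la,\mu)=\frac{(\la-1)(\mu+1)R}{R+\delta(n+\delta-2)}.
\end{equation}
All three upper bounds of Theorem~\ref{thm:main} come from the following result.

\begin{theorem}\label{thm:key}
Let $\Gamma$ be a complete signed graph of order $n$ with index $\la>1$ and least eigenvalue $\la_n$. Then there is a number $\mu$ with $\la\le\mu\le\max(\la,-\la_n)$ such that
\begin{equation}\label{eq:key}
4h(\Gamma)\ge\Phi(\la,\mu),
\end{equation}
and such that equality in \eqref{eq:key} has the following consequences.
\begin{itemize}
\item[\rm(i)] If $\la_n>-\la$, then $\la=2b-1$ for an integer $b$. After a switching, the vertex set splits into a positive clique $U$ of order $2b$ and a negative clique, each of whose vertices has exactly $b$ negative edges to $U$.
\item[\rm(ii)] If $\mu>\la$ and $\la^2+\mu^2=2C$, then $k=(n+\la-\mu)/2$ is an integer, and $\Gamma$ can be switched to a copy of $\Sigma_{n,k}$.
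\end{itemize}
\end{theorem}
\begin{proof}
Switch $\Gamma$ so that $\la$ has a non-negative unit eigenvector $\x$, and let $A=A(\Gamma)$. We apply Lemma~\ref{lem:trunc} with $B=A-I$, $\theta=\la-1$ and $\nu=\mu+1$. If $\e\ge0$ for $\mu=\la$, then we take $\mu=\la$. Otherwise, by Lemma~\ref{lem:trunc}\,(iv), we can take $\mu$ with $\la<\mu\le-\la_n$ and $\e=0$. Let $\delta$ and $R$ be as in \eqref{eq:Phi2}, and let $F=\p(A+I)\p^\top$. Lemmas~\ref{lem:round} and \ref{lem:trunc}\,(i) give
\begin{equation}\label{eq:two}
4h(\Gamma)\ge(\mu+1)P+\e,\qquad F=(\la-1)P-\delta\|\p\|^2+\e.
\end{equation}

{\em Case 1: $\mu=\la$.} From $F\le P^2$ and $\e\ge0$ we obtain $P\ge\la-1$. Hence $4h(\Gamma)\ge\la^2-1=\Phi(\la,\la)$.

Suppose that equality holds and $\la_n>-\la$. Then $\e=0$ and $F=P^2$. By Lemma~\ref{lem:trunc}\,(iii), $\x$ is a multiple of $\1_U$ for a positive clique $U$. Thus $\la=|U|-1$, and this integer is odd since $\la^2=4h(\Gamma)+1$. By the eigenvalue equation, each vertex outside $U$ has equally many positive and negative edges to $U$. If $\z\in[-1,1]^n$ vanishes on $U$, then
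$$(\1_U+\z)B(\1_U+\z)^\top=4h(\Gamma)+\z B\z^\top,$$
and so $\z B\z^\top\le0$ by Lemma~\ref{lem:round}. A balanced triangle outside $U$ would give such a vector with $\z B\z^\top=3$, so there is none. Now switch vertices outside $U$ so that one of them is joined negatively to all the others. They then form a negative clique, which proves (i).

{\em Case 2: $\mu>\la$.} Here $\e=0$ and
$$(B-\theta I)(B+\nu I)=(A+I)^2+(\delta-2)(A+I)-RI.$$
So Lemma~\ref{lem:trunc}\,(ii) gives
$$R\|\p\|^2=\|\p(A+I)\|^2+(\delta-2)F-\|\w\|^2.$$
Substituting this into the second relation of \eqref{eq:two}, we obtain
$$(\la-1)RP=(R+\delta^2-2\delta)F+\delta\|\p(A+I)\|^2-\delta\|\w\|^2.$$
Since $\la>1$, we have $R>2\delta$, and so the coefficient of $F$ is positive. By \eqref{eq:P},
$$(\la-1)RP\le\big(R+\delta(n+\delta-2)\big)P^2.$$
Together with $4h(\Gamma)\ge(\mu+1)P$ and \eqref{eq:Phi2}, this proves \eqref{eq:key}.

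Suppose that equality holds. Then $\w=\0$, the support $U$ of $\p$ is a positive clique, and all components of $\p(A+I)$ are $\pm P$. Let $k=|U|$. We have $k<n$, because $-\la_n>1$. By \eqref{eq:action},
$$\p(A+I)=\theta\s-\delta\p.$$
The left side equals $P$ on $U$, and the right side is non-negative outside $U$. So both sides equal $P\1$. It follows that all edges meeting $U$ are positive, that $\p$ is constant on $U$, and that $\s$ is a positive constant outside $U$.

Thus $\s$ and $\p$ span the space of vectors that are constant on $U$ and on its complement. By \eqref{eq:action}, this space is invariant under $A$, which acts on it with eigenvalues $\la$ and $-\mu$. The corresponding quotient matrix is
$$\begin{pmatrix}k-1&n-k\\k&e\end{pmatrix},$$
where $e$ is the common row sum of $A(\Gamma-U)$. Its trace is $-\delta<0$, so $e<0$. The trace of its square is
$$\la^2+\mu^2=2C+e^2-(n-k-1)^2.$$
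If $\la^2+\mu^2=2C$, then $e=-(n-k-1)$. Hence $\Gamma-U$ is a negative clique and $\delta=n-2k$, which proves (ii).
\end{proof}

We can now put the pieces together.

\begin{proof}[\bf Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:complete}, there is a complete signed graph $\Gamma$ with $h(\Gamma)=h$ and index $\la=\Lambda(n,\ell)$. If $\la>1$, let $\mu$ be given by Theorem~\ref{thm:key}. Note that
\begin{equation}\label{eq:compare}
4h+1=a^2+(a-1)^2,\qquad C=(n/2)^2+(n/2-1)^2.
\end{equation}

(i) Let $b$ be the largest integer with $2b-1\le\sqrt{4h+1}$. Then $b(b-1)\le h$, and $1\le b\le n/2$ since $4h+1<n^2$. By Lemmas~\ref{lem:complete} and \ref{lem:cand}, $\la\ge2b-1>\sqrt{4h+1}-2$. If $h=b(b-1)$, then $\Pi_{n,b}$ has frustration index $\ell$ and the eigenvalue $\sqrt{4h+1}$.

Now suppose that $\la^2\ge4h+1$. As $a>n/2$, we have $\la^2>C$ by \eqref{eq:compare}. So $\la_n>-\la$ by Lemma~\ref{lem:seidel}, and hence $\mu=\la$. Theorem~\ref{thm:key} shows that $\la^2=4h+1$ and that $\la$ is an odd integer. Thus $h=b(b-1)$.

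(ii) Lemmas~\ref{lem:complete} and \ref{lem:cand}, applied to $\Sigma_{n,\lfloor a\rfloor}$, together with \eqref{eq:f} give $\la\ge f(n/2-\lfloor a\rfloor)>f(d)-2$. If $a$ is an integer, then $\Sigma_{n,a}$ has frustration index $\ell$ and index $f(d)$.

Now suppose that $\la\ge f(d)$. We show that $\la=f(d)$ and that $a$ is an integer. Since $d<n/2-1$, we have $a>1$ and $\la>1$. If $\la^2\ge C$, then $\mu=\la$ by Lemma~\ref{lem:seidel}, and so $4h+1\ge\la^2\ge C$. By \eqref{eq:compare}, this forces $d=0$ and $\la=f(0)$. As $h=n(n-2)/8$ is an integer, so is $a=n/2$.

It remains to consider $\la^2<C$. Then $\la<n-1$, and $\la=f(t)$ for some $0<t\le d$. We have $\la^2+(\la+2t)^2=2C$, so $\mu\le\la+2t$ by Lemma~\ref{lem:seidel}. Also $4t^2\le\la^2-1$, for otherwise
$$2C\le3\la^2+8t^2<20t^2+3\le(n-2)^2+3\le2C.$$
The derivative of $(z-\la)/(z^2-1)$ with respect to $z$ has the sign of $\la^2-1-(z-\la)^2$. By \eqref{eq:Phi}, $\Phi(\la,z)$ is therefore strictly decreasing for $\la\le z\le\la+2t$.

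Let $z=\la+2t$, $a'=n/2-t$ and $j=n/2+t$. Then $\la z=C-2t^2=2a'j-n+1$, and so
$$(\la+1)(z-1)=2a'(j-1),\qquad(\la-1)(z+1)=2j(a'-1).$$
The denominator in \eqref{eq:Phi2} for $\Phi(\la,z)$ is $2a'(j-1)+4t(j-1)=2j(j-1)$. Hence
$$2a(a-1)=4h\ge\Phi(\la,\mu)\ge\Phi(\la,\la+2t)=2a'(a'-1).$$
Since $a'\ge a$, equality holds throughout. So $t=d$ and $\mu=\la+2d$. By Theorem~\ref{thm:key}\,(ii), $a$ is an integer and $\Gamma$ can be switched to a copy of $\Sigma_{n,a}$.

For $d>0$ and integer $a$, this proves uniqueness among complete signed graphs. Let $\Gamma_0$ be any extremal signed graph, switched so that its index has a non-negative unit eigenvector $\x$. Let $\Gamma'$ be obtained from $\Gamma_0$ by Lemma~\ref{lem:complete}. Then
$$\la=\x A(\Gamma_0)\x^\top\le\x A(\Gamma')\x^\top\le\la_1(\Gamma')\le\la.$$
So $\Gamma'$ is extremal and $\x$ is an eigenvector for its index. By Lemma~\ref{lem:cand}\,(ii), all components of $\x$ are positive. Since $A(\Gamma')\ge A(\Gamma_0)$, it follows that $\Gamma_0=\Gamma'$.

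(iii) The function $\phi(y)=y^3/(n+3y)$ is increasing for $y\ge0$, and $\phi(\xi)=h$. For the upper bound we may assume that $\theta=\la-1>0$. With $\delta=\mu-\la$, we have $\mu^2-1\ge(\theta+\delta)^2\ge4\theta\delta$. So \eqref{eq:Phi} and \eqref{eq:key} give
$$4h\ge\theta^2\Big(1+\frac{n-\theta}{4\theta}\Big)^{-1}=4\phi(\theta).$$
Thus $\la\le\xi+1$.

The assumption on $d$ implies that $a-\frac12<(5-\sqrt5)n/10$. Hence
$$h<\frac12\Big(a-\frac12\Big)^2<\frac{3-\sqrt5}{20}\,n^2=\phi(n/\sqrt5).$$
So $\xi<n/\sqrt5$, and consequently $hn\le\xi^3\le3hn$. If $h\le c_0n^{3/2}$, then $\xi=O(n^{5/6})$ and the lower bound is trivial. Otherwise, let $y=(1-c_0n^{3/2}/h)\xi$. Then $\phi(y)\le(y/\xi)\phi(\xi)=h-c_0n^{3/2}$, and Lemmas~\ref{lem:complete} and \ref{lem:random} give
$$\la\ge\xi-\frac{c_0n^{3/2}}{h}\,\xi-c_0\sqrt n.$$
Both error terms are $O(n^{5/6})$, and both are $o(\xi)$ if $h/n^{3/2}\to\infty$.
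\end{proof}

\section{The maximal index for given size or degree}\label{sec:size}

In this section, $\Gamma$ is a signed graph with $m\ge1$ edges, switched so that its index $\la$ has a non-negative eigenvector $\x$. We write $A=A(\Gamma)$ and $\beta=\beta(\Gamma)=2(m-2\ell)$. Lemma~\ref{lem:trunc} is applied with $B=A$ and $\theta=\la$. By \eqref{eq:beta}, it gives
\begin{equation}\label{eq:sparse}
\beta\ge\nu P+\e,\qquad\p A\p^\top=\la P+(\la-\nu)\|\p\|^2+\e.
\end{equation}

\begin{proof}[\bf Proof of Theorem~\ref{thm:size}]
(i) Suppose that $\la_n\ge-\la-1$, and take $\nu=\la+1$. Then $\e\ge0$, and $\la P\le\p(A+I)\p^\top\le P^2$ by \eqref{eq:sparse} and \eqref{eq:P}. Hence $P\ge\la$ and $\beta\ge\la(\la+1)$. If instead $\la_n<-\la-1$, then $2m\ge\la^2+\la_n^2>2\la(\la+1)$. For $\ell\le m/4$ this gives $\la(\la+1)<m\le\beta$.

(ii) The graph formed by the positive edges has no clique with more than $r$ vertices. By the Motzkin--Straus theorem \cite{ms}, its adjacency matrix $A^+$ satisfies $\p A^+\p^\top\le(1-1/r)P^2$ for every non-negative vector $\p$ with sum $P$. Suppose that $\la_n\ge-\la$, and take $\nu=\la$. Then $\e\ge0$ and
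$$\la P\le\p A\p^\top\le\p A^+\p^\top\le(1-1/r)P^2.$$
So $\la^2\le(1-1/r)\la P\le(1-1/r)\beta$. If instead $\la_n<-\la$, then $\la^2<m$, and the assumption on $\ell$ says that $m\le(1-1/r)\beta$.

(iii) Scale $\x$ so that its largest component is $1$. The eigenvalue equation at this component gives $\x\1^\top\ge\la+1$, and so $\x A\1^\top\ge\la(\la+1)$. Let $\z=\1-\x$ and $0<t\le\sqrt2-1$. The entries of $\x+t\z$ and of $J-2\z^\top\z$ lie in $[-1,1]$. Hence
\begin{align*}
\beta&\ge\x A\x^\top+2t\,\x A\z^\top+t^2\z A\z^\top,\\
2m&\ge\1A\1^\top-2\z A\z^\top=\x A\x^\top+2\x A\z^\top-\z A\z^\top.
\end{align*}
Eliminating $\z A\z^\top$, and using $1-2t-t^2\ge0$, we obtain
\begin{equation}\label{eq:t}
\beta+2mt^2\ge(1-2t-t^2)\x A\x^\top+2t(1+t)\x A\1^\top\ge2t(1+t)\la(\la+1).
\end{equation}
For $t=\sqrt2-1$ we have $2t(1+t)=1+t^2=4/(2+\sqrt2)$, and (iii) follows.

(iv) Note that $\beta\ge\x A\x^\top>0$. Define $t>0$ by $t^2/(1+2t)=\beta/(2m)$. The assumption on $\ell$ says that $t\le\sqrt2-1$. Now \eqref{eq:t} becomes
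$$\la(\la+1)\le\beta/t=\sqrt{\beta(\beta+2m)}-\beta,$$
which is the stated bound.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:degree} and Corollary~\ref{cor:cut}]
By Lemma~\ref{lem:trunc}\,(iv), we can choose $\nu$ so that either $\nu=\la$ and $\e\ge0$, or $\nu>\la$ and $\e=0$. Let $\delta=\nu-\la$ and $E=\p A\p^\top$. By \eqref{eq:sparse}, $\beta\ge\nu P$ and $\la P\le E+\delta\|\p\|^2$. If $\delta>0$, then $\la\nu\|\p\|^2\le\|\p A\|^2+\delta E$ by Lemma~\ref{lem:trunc}\,(ii). In both cases it follows that
$$\la^2\nu P\le(\nu^2-\la\delta)E+\delta\|\p A\|^2.$$
Let $\tau=\la\delta/\nu^2$, so that $0\le\tau\le1/4$. Then
\begin{equation}\label{eq:cubic}
\frac{\la^3}{\beta}\le\frac{\la^3}{\nu P}\le(1-\tau)\la\frac{E}{P^2}+\tau\frac{\|\p A\|^2}{P^2}.
\end{equation}
We have $E\le P^2$. Each row of $A$ has norm at most $\sqrt\Delta$, so $\|\p A\|^2\le\Delta P^2$. Since $\la\le\Delta$, the right side of \eqref{eq:cubic} is at most $(\Delta+3\la)/4$. This proves Theorem~\ref{thm:degree}.

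For the corollary, let $\Gamma$ be obtained from the all-negative signing of $G$ by switching with respect to a suitable set $W$. Then $\Gamma$ has index $\la$ and frustration index $m-\mc(G)$, so $\beta=4\,\mc(G)-2m$. Write $\p=\p_1+\p_2$, where $\p_1$ and $\p_2$ are supported on $W$ and on its complement. Let $P_1$ and $P_2$ be their sums, and let $\eta=2P_1P_2/P^2\in[0,1/2]$. All positive edges join $W$ to its complement, so $E\le\eta P^2$. As $\p_1A(G)$ and $\p_2A(G)$ are non-negative,
$$\|\p A\|^2=\|\p_1A(G)-\p_2A(G)\|^2\le\Delta(P_1^2+P_2^2)=\Delta(1-\eta)P^2.$$
The resulting bound in \eqref{eq:cubic} is affine in $\eta$. Evaluating it at $\eta=0$ and $\eta=1/2$, we get
$$\frac{\la^3}{\beta}\le\max\left\{\frac\Delta4,\,\frac{\Delta+3\la}8\right\},$$
as required.
\end{proof}

\begin{remark}\label{rem:sharp}\rm
We verify the claims of sharpness made in the introduction.

(a) Let $\ell\le m/4$, and let $G$ be an all-positive graph with $m-2\ell$ edges. Choose $\ell$ of its edges. For each of them, add a new vertex joined positively to one end and negatively to the other. The resulting signed graph has $m$ edges, $\ell$ negative edges and $\ell$ edge-disjoint unbalanced triangles. So its frustration index is $\ell$, and its index is at least $\la_1(G)$. Taking $G=K_k$ gives equality in Theorem~\ref{thm:size}\,(i), and taking a regular complete $r$-partite graph gives equality in (ii). If $\binom k2\le m-2\ell<\binom{k+1}2$, then taking $G\supseteq K_k$ shows that the maximum index lies in $[k-1,k)$.

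(b) By Lemma~\ref{lem:cand}, the graph $\Sigma_{2a+2,a}$ has $\beta=2a^2+2$ and $\la(\la+2)=2a^2+2a-1$. So $\la(\la+1)-\beta=2a-3-\la$, which is positive for large $a$, while $\ell/m\to1/4$. Hence the constant $1/4$ in Theorem~\ref{thm:size}\,(i) cannot be increased.

(c) Let $a\le k$ be positive even integers. Take $q$ disjoint negative cliques of order $k$, and join $a$ new independent vertices positively to all their vertices. For $\s\in\{\pm1\}^n$, let $X$ be its sum over the new vertices and $Z_i$ its sum over the $i$th clique. Then $\s A\s^\top=\sum_i(2XZ_i-Z_i^2+k)$. It follows that
$$\beta=q(a^2+k),\qquad 2m=qk(2a+k-1),\qquad\la(\la+k-1)=aqk,$$
where the last equation comes from the quotient matrix. Let first $q\to\infty$, and then $k\to\infty$ with $a/k\to t>0$. Then $\beta/\la^2\to t$ and $2m/\la^2\to2+1/t$. So Theorem~\ref{thm:size}\,(iv) is asymptotically sharp for every limiting ratio $\ell/m<1/2$ in its range. The choice $t=\sqrt2-1$ shows that the constant $2+\sqrt2$ in (iii) is best possible.

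(d) Theorem~\ref{thm:degree} is asymptotically sharp by Lemma~\ref{lem:random}. The second term in Corollary~\ref{cor:cut} is attained by $K_{\Delta,\Delta}$. For the first term, note that the signed graph in (c) can be switched to an all-negative one. Fix an even $q\ge4$, and let $k=aq/2\to\infty$. Then $\Delta=qk$, $\la\sim k$, and the underlying graph $G$ satisfies $\mc(G)-m/2=\beta/4\sim\la^3/\Delta$.
\end{remark}

\end{document}
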